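\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\M}{\mathcal M}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}

\begin{document}

\title[Recurrence times for macroscopic fluctuations]
{Recurrence times for macroscopic\\ fluctuations of an ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the distribution of the time that a gas of $N$
non-interacting particles takes to produce a prescribed macroscopic
fluctuation, such as all particles gathering in one half of the
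container. As $N\to\infty$, the fluctuations form a Poisson process, and
the recurrence time is exponential with the same rate as in the
Ehrenfest urn model. The only long-time hypothesis on the one-particle
flow is that the two-time correlations of the observed cells are
$o(1/\log t)$. The flow may be integrable and non-ergodic. For the
Maxwellian gas in an arbitrary container we obtain a necessary and
sufficient condition: the Poisson law holds for all fluctuations if and
only if the fraction of $[0,t]$ that a billiard orbit spends in each
cell has variance $o(1/\log t)$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(\varphi_t)_{t\in\R}$ be a measurable, measure preserving flow on a
probability space $(X,\mu)$, describing the motion of one particle. A
gas of $N$ non-interacting particles is the product flow, also denoted
by $\varphi_t$, on $(X^N,P)$, where $P=\mu^N$. We observe it through a
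partition of $X$ into \emph{cells} $A_1,\dots,A_q$ of measures $p_a>0$,
with $q\ge2$. Write $\chi(t)=\chi(t,x)$ for the index of the cell that
contains $\varphi_tx$, and consider the following hypotheses.
\begin{itemize}
\item[(F)] Almost surely $t\mapsto\chi(t)$ is a step function, which we
take right continuous. For $a\ne b$, the mean number $\kappa_{ab}$ of
its jumps from $a$ to $b$ per unit time is finite.
\item[(ND)] If $t\neq0$, then $\varphi_t$ maps no union of cells, other
than $\emptyset$ and $X$, onto a union of cells, modulo null sets.
\item[(B)] $\mu\{\chi(0)=a,\chi(t)=b\}-p_ap_b=o(1/\log t)$ as
$t\to\infty$, for all $a,b$.
\end{itemize}

The \emph{macrostate} at time $t$ is the vector $S(t)$ whose coordinate
$S_a(t)$ is the number of particles in $A_a$. It belongs to the set
$\M_N$ of vectors of $q$ non-negative integers with sum $N$. Put
$\|y\|^2=\sum_ay_a^2/p_a$. A \emph{fluctuation} is any sequence of
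non-empty sets $H=H_N\subset\M_N$, defined for large $N$, such that for
some $\varepsilon>0$
\[
\|m/N-p\|\ge\varepsilon\qquad\text{for all $N$ and all }m\in H_N .
\]
No regularity of $H_N$ is required. It may be a single macrostate, the
set where the entropy per particle is a fixed amount below its maximum,
or the set where the density in some cell is wrong by at least one per
cent. Its probability $Q_N=P\{S(0)\in H_N\}$ is exponentially small.

By Poincar\'e's theorem, a gas that starts in $H_N$ comes back to it.
This was Zermelo's objection to Boltzmann, who replied that one has to
wait extremely long. We ask how the waiting time is distributed when
$N\to\infty$. Let
\[
\tau_N=\inf\{t\ge0:S(t)\in H_N\},\qquad
\tau_N^+=\inf\{t\ge1:S(t)\in H_N\}.
\]
Visits to $H_N$ come in short bursts. We call $t$ an \emph{end} if
$S(t-)\in H_N$ and $S(s)\notin H_N$ for all $s\in[t,t+1]$. The ends form
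a stationary point process $\xi_N$, whose intensity we denote by
$\nu_N$. Let $\hat\nu_N$ be the corresponding intensity in the
\emph{Ehrenfest model}, in which the particles follow independent
stationary Markov chains with jump rates $\kappa_{ab}/p_a$.

\begin{maintheorem}\label{th:main}
Assume \textup{(F)}, \textup{(ND)} and \textup{(B)}, and let $(H_N)$ be
a fluctuation. Then $\nu_N$ is of order $NQ_N$, and the following hold
as $N\to\infty$, for every $t>0$.
\begin{enumerate}
\item[(a)] The ends, multiplied by $\nu_N$, converge in distribution to
a Poisson process of intensity one, and
$P\{\nu_N\tau_N>t\}\to\e^{-t}$.
\item[(b)] $P\{\nu_N\tau_N^+>t\mid S(0)\in H_N\}\to\e^{-t}$.
\item[(c)] Along a single orbit of the gas, consider the limiting
proportion of gaps between consecutive ends that exceed $t/\nu_N$. As a
function of the initial condition, it converges in probability to
$\e^{-t}$.
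\item[(d)] $\nu_N/\hat\nu_N\to1$. If $q=2$ and $H_N=\{m:m_1\ge n\}$,
where $n=n_N\le N$ is an integer and $n/N\to\theta\in(p_1,1]$, then
\begin{equation}\label{eq:rate}
\nu_N\sim N\kappa_{12}\,\frac{\theta-p_1}{p_1p_2}\,
\binom Nn p_1^{\,n}p_2^{\,N-n}.
\end{equation}
\end{enumerate}
\end{maintheorem}

The main example is the \emph{Maxwellian ideal gas}. The container is a
bounded connected domain with piecewise smooth boundary, in $\R^d$ or in
a flat torus, whose billiard flow is defined almost everywhere. The
position of a particle is uniform, its velocity is an independent
standard Gaussian vector, and the cells are subdomains with piecewise
smooth boundaries. Let $\mathcal V_a(t)$ be the variance, under the
Liouville measure, of the fraction of $[0,t]$ that a billiard orbit of
unit speed spends in the cell $a$.

\begin{maintheorem}\label{th:gas}
For the Maxwellian ideal gas, the following are equivalent:
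\begin{enumerate}
\item[(i)] $\mathcal V_a(t)=o(1/\log t)$ for every cell $a$;
\item[(ii)] the conclusions of Theorem~\ref{th:main} hold for every
fluctuation;
\item[(iii)] the Poisson limit in Theorem~\ref{th:main}\textup{(a)}
holds for each of the $q$ fluctuations $H_N=\{m:m_a=N\}$.
\end{enumerate}
They hold in rectangular boxes and in planar dispersing billiards with
finite horizon.
\end{maintheorem}

For instance, in the unit cube, the time until all particles are in the
left half, divided by $\sqrt{2\pi}\,2^{N-1}/N$, converges to an
exponential variable of mean one.

Mean recurrence times are classical. They were computed for occupation
numbers by Smoluchowski \cite{Sm16}, in general by Kac \cite{Ka47}, and
for the harmonic chain in \cite{HMW58}. The mean counts the immediate
returns within a burst and does not determine the waiting time. Bellman
and Harris \cite{BH51} found the limiting distribution for the Ehrenfest
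model, where the Markov property is available. We know of no earlier
limit law for macroscopic fluctuations of a mechanical gas as
$N\to\infty$.

For the ideal gas, following work of Beck \cite{Be10}, De Bi\`evre and
Parris \cite{DP17} proved that a typical orbit is close to equilibrium
at exponentially many successive observation times, assuming polynomial
relaxation of one particle. They allow more general initial
distributions than we do. Their result is a lower bound on the waiting
time, and they note that it is conservative. The exponential time scale
is also studied numerically in \cite{LS24} and heuristically in
\cite{CK26}, for interacting systems. Apart from hard rods
(Remark~\ref{rem:rods}), our results do not cover interactions.

Hypothesis (B) has the form of Berman's condition for maxima of Gaussian
sequences \cite{Be64}, whose sharpness is due to Mittal and Ylvisaker
\cite{MY75}. There the covariance determines the whole process. Here it
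does not, and the fluctuations lie far outside the range of the central
limit theorem.

\section{Motivation and strategy}\label{sec:strategy}

Poisson laws for rare events are usually derived from Leadbetter's
conditions $D$ and $D'$ \cite{LLR83}. The first of them asks for the
approximate independence of events that involve many times. In our
setting there is no mixing property from which to deduce it: a particle
in a box has zero entropy, and its speed is conserved.

Instead we compare the process seen from one of its points with the
stationary process, as Hirata, Saussol and Vaienti \cite{HSV99} do for
return and hitting times. Put $T=1/\nu_N$. Let $P^0$ be the Palm
probability of $\xi=\xi_N$, that is, the law of the gas given an end at
time $0$. A \emph{window} is a finite union of bounded intervals in
$(0,\infty)$ that stays away from $0$. The first condition below
excludes short returns and the second expresses loss of memory.

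\begin{condition}[SR]
$\lim_{\delta\to0}\limsup_{N\to\infty}P^0\{\xi((0,\delta T])>0\}=0$.
\end{condition}

\begin{condition}[LM]
$P^0\{\xi(TJ)=0\}-P\{\xi(TJ)=0\}\to0$ for every window $J$.
\end{condition}

\begin{lemma}\label{lem:criterion}
If \textup{SR} and \textup{LM} hold, the rescaled ends converge to a
Poisson process of intensity one.
\end{lemma}

\begin{proof}
Let $U$ be a finite union of bounded intervals, $U_t=U\cap(t,\infty)$
and $F_N(t)=P\{\xi(TU_t)=0\}$. Decomposing according to the last point
of $\xi$ in $TU_t$ gives
\[
1-F_N(t)=\int_{U_t}P^0\{\xi(T(U_s-s))=0\}\,ds .
\]
Remove $(0,\delta]$ from $U_s-s$, apply LM, and let $\delta\to0$ using
SR. This shows that the integrand is $F_N(s)+o(1)$ for each $s$. The
functions $F_N$ are $1$-Lipschitz, and every limit $F$ solves
$1-F(t)=\int_{U_t}F$. Hence $P\{\xi(TU)=0\}\to\e^{-|U|}$. For simple
point processes of intensity one, this implies convergence to the
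Poisson process by Kallenberg's theorem \cite[Theorem~A.1]{LLR83}.
\end{proof}

The proof of the two conditions rests on three observations.
\begin{itemize}
\item A macrostate away from equilibrium moves towards equilibrium in
both directions of time. This excludes returns up to a time $T_0$
exponential in $N$. After $T_0$, hypothesis (B) controls pairs of times.
\item Among so many particles, some are about to change cell. Advancing
$r$ of them slightly along their own orbits replaces $H$ by a set that
is more probable by a factor exponential in $r$. With high probability
this changes none of the distant visits to $H$.
\item For large $r$, the visits to the new set are frequent on the time
scale $T$ and obey a law of large numbers. Conditioning on one of them
therefore says almost nothing about the distant visits to $H$. This law
of large numbers also needs only pairs of times.
\end{itemize}

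The first observation is the Ehrenfests' description of the $H$-curve
\cite{EE11}. Splitting the returns at a turning time, with a geometric
estimate before it and decay of correlations after it, is the technique
used to verify $D'$ by Collet \cite{Co01} and by Freitas and Freitas
\cite{FF08}. Viewing a rare event as a thinning of a more frequent one
is an idea of Downarowicz and Lacroix \cite{DL11}. Second moments were
combined with stability under small perturbations by Subag and Zeitouni
\cite{SZ17}, to obtain a Poisson limit for spin glasses.

Section~\ref{sec:one} collects facts about one particle. Condition SR is
proved in Section~\ref{sec:return}. Section~\ref{sec:displace} studies
the displacement of a few particles, which is used in
Section~\ref{sec:LM} to prove LM. Theorem~\ref{th:main} is completed in
Section~\ref{sec:rate}, and Theorem~\ref{th:gas} is proved in
Section~\ref{sec:gas}.

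Throughout, $N$ is large, $E$ denotes expectation, and $o(1)$ refers to
$N\to\infty$ with all other parameters fixed. The positive constants
$c,C$ do not depend on $N$.

\section{Properties of the one-particle dynamics}\label{sec:one}

Only the process $\chi$ matters, so we may take $X$ to be the space of
right continuous step paths and $\varphi_t$ the shift. Almost surely no
two particles jump at the same time.

\subsection{Jumps}
Let $\kappa=\sum_{a\ne b}\kappa_{ab}$, and let $\mu^0$ be the Palm
measure of the jumps. It has mass $\kappa$, gives mass $\kappa_{ab}$ to
the paths that jump from $a$ to $b$ at time $0$, and satisfies
Campbell's formula \cite[Chapter~13]{DV08}
\begin{equation}\label{eq:campbell}
\int\sum_{t\text{ jump of }x}f(t,\varphi_tx)\,d\mu(x)
=\iint f(t,y)\,d\mu^0(y)\,dt,\qquad f\ge0 .
\end{equation}
In particular, an invariant property that holds $\mu$-a.e.\ also holds
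$\mu^0$-a.e. As $t\downarrow0$,
\begin{equation}\label{eq:small}
\begin{gathered}
\mu\{\chi(0)=a,\chi(t)=b\}=\kappa_{ab}t+o(t)\quad(a\ne b),\\
\mu\{\text{at least two jumps in }(0,t]\}=o(t).
\end{gathered}
\end{equation}
For the first relation, count the transitions seen on a grid of mesh $t$
in $[0,1]$ and use dominated convergence. The second follows, since the
mean number of jumps in $(0,t]$ is $\kappa t$ and the probability of at
least one is $\kappa t+o(t)$.

Define
\[
R(x)=\sup_{t\ge1}\frac1t\,\#\{\text{jumps of $x$ in }[-t,t]\}.
\]
Then $R(\varphi_sx)\le2R(x)$ for $|s|\le1$. By the ergodic theorem, $R$
is finite $\mu$-a.e., hence $\mu^0$-a.e. By \eqref{eq:campbell}, for
$0<\eta\le1$,
\begin{equation}\label{eq:tight}
\mu\{R>\rho\text{ and there is a jump in }(0,\eta]\}
\le\eta\,\mu^0\{R>\rho/2\}.
\end{equation}

A union of cells with no outgoing jumps is invariant modulo null sets.
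So, by (ND), the directed graph with edges $\{(a,b):\kappa_{ab}>0\}$ is
strongly connected.

\subsection{Contraction towards equilibrium}
Let $\gamma(t)$ be the maximum of $E[f(\chi(0))g(\chi(t))]$ over
functions $f,g$ with mean zero and variance one under $p$. It is even
and continuous. We claim that
\begin{equation}\label{eq:contraction}
\gamma(t)\le1-c\min(|t|,1).
\end{equation}
For small $t>0$, \eqref{eq:small} and connectedness give
\begin{align*}
E\big[(f(\chi(0))-g(\chi(t)))^2\big]
&\ge c\sum_a(f_a-g_a)^2+ct\sum_{a\ne b}\kappa_{ab}(f_a-g_b)^2\\
&\ge c't\sum_{a\ne b}\kappa_{ab}(f_a-f_b)^2\ge c''t .
\end{align*}
If $\gamma(t)=1$ for some $t\ne0$, then $f(\chi(0))=g(\chi(t))$ a.e.\
with $f$ non-constant, contrary to (ND). Finally, $\gamma(t)\to0$ by
(B). This proves the claim. For $|t|\le1$ we have not used (B).

\subsection{Distant times}
Let
$\psi(t)=\max_{a,b}|\mu\{\chi(0)=a,\chi(t)=b\}/(p_ap_b)-1|$. The
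particles are independent, so for any $n\le N$ of them and any
non-negative functions $f,g$ of their macrostate,
\begin{equation}\label{eq:far}
E[f(S(0))g(S(t))]\le\e^{N\psi(t)}E[f(S(0))]\,E[g(S(0))].
\end{equation}
By (B), the factor $\e^{N\psi(t)}$ is $1+o(1)$, uniformly in
$t\ge\e^{cN}$, for any $c>0$.

Moreover, for every $w\in L^2(\mu)$,
\begin{equation}\label{eq:weak}
\int_{\{\chi(t)=a\}}w\,d\mu\longrightarrow p_a\int w\,d\mu
\qquad(|t|\to\infty).
\end{equation}
Indeed, (B) gives this on the closed span of the translates of
$\I_{A_a}-p_a$, and on the orthogonal complement the two sides are
equal.

\section{Probability of a quick return}\label{sec:return}

\begin{lemma}\label{lem:Hcurve}
There are $c,C>0$ with the following property. For a gas of $n$
particles and a function $g\ge0$ supported on
$\{m\in\M_n:\|m/n-p\|\ge\varepsilon/2\}$,
\[
E[g(S(0))g(S(t))]\le C\|g\|_\infty E[g(S(0))]\,\e^{-cn\min(|t|,1)}
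\qquad(t\in\R).
\]
\end{lemma}

\begin{proof}
Let $t\ne0$ and $t'=\min(|t|,1)$. Condition on the cells of all
particles at time $0$, with $S(0)=m$ in the support of $g$. By
\eqref{eq:contraction}, the conditional mean of $S(t)/n$ is at distance
at most $(1-ct')\|m/n-p\|$ from $p$. The vector $S(t)-m$ is a sum of $n$
independent bounded vectors, each non-zero with probability at most
$Ct'$. Bernstein's inequality gives
\[
P\big\{\|S(t)/n-p\|\ge\|m/n-p\|\ \big|\ S(0)=m\big\}\le C\e^{-cnt'} .
\]
On the event that $S(t)/n$ is at least as far from $p$ as $S(0)/n$,
bound $g(S(t))$ by $\|g\|_\infty$ and use this estimate. On the
complementary event, exchange the roles of the two times.
\end{proof}

Fix $k\ge0$. Let $S^k(t)$ be the macrostate of the particles
$k+1,\dots,N$. Let $H^k\subset\M_{N-k}$ consist of the macrostates that
can be completed to an element of $H$ by adding $k$ particles, and put
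$\mathcal E^k(t)=\{S^k(t)\in H^k\}$. The first $k$ particles lie in any
prescribed cells with probability at least $(\min_ap_a)^k$, so
\begin{equation}\label{eq:Hk}
P(\mathcal E^k(0))\le CQ_N .
\end{equation}
Set $T_0=\e^{c_0N}$, where $c_0>0$ is so small that $NT_0Q_N\to0$ and
$NT_0\e^{-cN}\to0$, with $c$ as in Lemma~\ref{lem:Hcurve}. That lemma
and \eqref{eq:far} show that
$r_k(t)=P(\mathcal E^k(0)\cap\mathcal E^k(t))$ satisfies
\begin{equation}\label{eq:rk}
r_k(t)\le CQ_N\e^{-cN\min(t,1)}\quad(t\ge0),\qquad
r_k(t)\le CQ_N^2\quad(t\ge T_0).
\end{equation}
For an interval $I$, write
$\mathcal E^k(I)=\bigcup_{t\in I}\mathcal E^k(t)$.

\begin{lemma}\label{lem:return}
For $K\ge1$, $u\ge1$, $s\ge T_0$ and $\ell\ge0$,
\begin{align}
P\big(\mathcal E^k(0)\cap\mathcal E^k([K/N,u])\big)
&\le CQ_N\big(\e^{-cK}+NQ_Nu+o(1)\big),\label{eq:short}\\
P\big(\mathcal E^k(0)\cap\mathcal E^k([s,s+\ell])\big)
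&\le CQ_N^2(1+N\ell).\label{eq:long}
\end{align}
The constants and the term $o(1)$ do not depend on $K,u,s,\ell$. For
$u=1$, estimate \eqref{eq:short} holds without \textup{(B)}.
\end{lemma}

\begin{proof}
Suppose that $\mathcal E^k(0)$ and $\mathcal E^k([s,s+\ell])$ occur, for
some $s>0$. Either $\mathcal E^k(s)$ occurs, or $S^k$ enters $H^k$ at a
jump time $t\in(s,s+\ell]$ of some particle. In the latter case, the
other $N-k-1$ particles are in $H^{k+1}$ at both times $0$ and $t$, and
they are independent of the one that jumps. The probability is thus at
most
\[
r_k(s)+\kappa N\int_s^{s+\ell}r_{k+1}(t)\,dt .
\]
Insert \eqref{eq:rk}, splitting the integral at $1$ and at $T_0$.
\end{proof}

Let $\Pi=\nu_NP^0$. Let $\Pi^K$ be the unnormalized Palm measure of the
times $t$ such that $S(t-)\in H$ and $S$ avoids $H$ during $[t,t+K/N]$.
Each such time is a jump of one particle. So, for a bounded symmetric
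function $F$ of the particles,
\begin{equation}\label{eq:palm}
\Pi^K(F)=N\int\I_{\{S(0-)\in H\}}\,
\I_{\{S\notin H\text{ on }[0,K/N]\}}\,F\;d(\mu^0\times\mu^{N-1}).
\end{equation}
The same formula holds for $\Pi$, with $[0,1]$ in place of $[0,K/N]$.
Whenever the gas is in $H$, the particles $2,\dots,N$ are in $H^1$.
Therefore \eqref{eq:short} gives
\begin{equation}\label{eq:PiK}
\Pi\le\Pi^K,\qquad
\Pi^K(1)-\nu_N\le CNQ_N\big(\e^{-cK}+o(1)\big).
\end{equation}

\begin{proposition}\label{prop:SR}
We have $cNQ_N\le\nu_N\le CNQ_N$, and condition \textup{SR} holds.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{eq:palm} and \eqref{eq:Hk}.

The time spent in $H$ during $[0,1]$ has mean $Q_N$ and, by
\eqref{eq:rk}, second moment at most $CQ_N/N$. By the Cauchy--Schwarz
inequality, $H$ is visited during $[0,1]$ with probability at least
$cNQ_N$. Such a visit either includes time $0$ or begins with a jump.
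Hence the probability of visits in both $[0,1]$ and $[2,3]$ is at most
\[
Q_N+\kappa N\,P\big(\mathcal E^1(0)\cap\mathcal E^1([1,3])\big)=o(NQ_N),
\]
by \eqref{eq:short} with $K$ arbitrarily large. If there is a visit in
$[0,1]$ and none in $[2,3]$, then there is an end in $[0,2]$. This gives
the lower bound.

An end at $0$ followed by another in $(0,\delta T]$ requires a visit in
$[1,\delta T]$. By \eqref{eq:short}, its $P^0$-probability is at most
\[
\nu_N^{-1}\kappa N\cdot CQ_N\big(NQ_N\delta T+o(1)\big)
\le C\delta+o(1).\qedhere
\]
\end{proof}

\section{Displacement of finitely many particles}\label{sec:displace}

Fix a window $J\subset[t_1,t_2]$, where $t_1>0$, and put
\[
G=\I_{\{\xi(TJ)=0\}},\qquad \bar G=G-E[G].
\]
These are symmetric functions of the particles. They are determined by
the set of times in $[t_1T-1,t_2T+1]$ at which the gas is in $H$. Write
a configuration as $(y,x')$, where $y=(y_1,\dots,y_k)$ lists the first
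$k$ particles.

\begin{lemma}\label{lem:shift}
Let $R(y_i)\le\rho$ and $|s_i|\le\eta\le1$ for $i\le k$, and let
$\tilde y_i=\varphi_{s_i}y_i$. Then
\[
\mu^{N-k}\big\{x':\ \mathcal E^k(0)\text{ occurs and }
G(y,x')\ne G(\tilde y,x')\big\}\le C\rho\,(\eta+1/N)\,Q_N,
\]
where $C$ may depend on $k$ and $J$ but not on $y,\rho,\eta$.
\end{lemma}

\begin{proof}
Let $D$ be the set of times in $[t_1T-1,t_2T+1]$ that are within $\eta$
of a jump of some $y_i$. At the other times of this interval, the two
configurations have the same macrostate. If $\mathcal E^k(t)$ fails for
every $t\in D$, then neither configuration is in $H$ during $D$, so the
two values of $G$ agree. The set $D$ is covered by at most $C\rho T$
intervals of length $2\eta$, all beyond $T_0$. By \eqref{eq:long}, the
measure in question is at most $C\rho TQ_N^2(1+N\eta)$. Finally,
$TNQ_N\le C$ by Proposition~\ref{prop:SR}.
\end{proof}

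The next lemma says that a symmetric function hardly notices a condition
on a few particles from well populated cells. Let $E_m$ denote
expectation given $S(0)=m$. For a list of cells $\ba=(a_1,\dots,a_k)$,
let $E_{m,\ba}$ denote expectation given also that $y_i\in A_{a_i}$ for
$i\le k$. Let $e_a$ be the coordinate vectors and
$e_\ba=\sum_ie_{a_i}$. Under $E_{m,\ba}$, the $y_i$ are independent with
laws $\mu(\cdot\mid A_{a_i})$, while $x'$ is independent of $y$ and
conditioned on $S^k(0)=m-e_\ba$.

\begin{lemma}\label{lem:exchange}
Suppose that $m_{a_i}\ge\sqrt N$ for all $i\le k$. For every bounded
function $w(y)$,
\[
\big|E_{m,\ba}[w\bar G]-E_{m,\ba}[w]\,E_m[\bar G]\big|
\le k\,\|w\|_\infty N^{-1/4}.
\]
\end{lemma}

\begin{proof}
By symmetry, we may condition on the cells of all $N$ particles, which
are then independent. Again by symmetry, we may replace $w$ by its
average $W$ over all $k$-tuples of distinct particles lying in the cells
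$a_1,\dots,a_k$. Disjoint tuples give independent terms, and two random
tuples meet with probability at most $k^2/\sqrt N$. Hence
$\Var W\le k^2\|w\|_\infty^2/\sqrt N$. Since $|\bar G|\le1$, the lemma
follows.
\end{proof}

\section{The condition LM}\label{sec:LM}

We first show that the macrostate at time $0$ is forgotten. Afterwards
we deal with the jumps near time $0$, which also enter the definition of
an end. Put $Q(m)=P\{S(0)=m\}$.

\begin{proposition}\label{prop:forget}
$\sum_{m\in H}Q(m)\,|E_m[\bar G]|=o(Q_N)$.
\end{proposition}

\begin{proof}
For $m\in H$ let $h_a=m_a/(Np_a)$. The variance of $h$ under $p$ is
$\|m/N-p\|^2$, so $\max h-\min h\ge\varepsilon$. By strong
connectedness, there is a pair $(a,b)$ with
\begin{equation}\label{eq:pair}
\kappa_{ab}>0,\qquad h_a-h_b\ge\varepsilon/q .
\end{equation}
Split $H$ according to this pair, the sign of $E_m[\bar G]$, and whether
$m_b\ge\sqrt N$ or not. The number of parts is bounded. It is therefore
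enough to prove that
\[
\Sigma:=\sum_{m\in H'}Q(m)E_m[\bar G]=o(Q_N)
\]
for a set $H'\subset H$ on which \eqref{eq:pair} holds with a fixed
pair, in each of two cases:
\begin{itemize}
\item[(I)] $m_b\ge\sqrt N$ on $H'$, in which case we fix a large integer
$r$;
\item[(II)] $m_b<\sqrt N$ on $H'$, in which case we take $r=1$.
\end{itemize}
Let $Q'=\sum_{m\in H'}Q(m)$ and $m^*=m+r(e_b-e_a)$. By \eqref{eq:pair},
we have $m_a\ge cN$, and there is $\zeta<1$, independent of $r$, such
that for large $N$
\begin{equation}\label{eq:ratio}
\frac{Q(m)}{Q(m^*)}=\prod_{j=1}^r\frac{(m_b+j)\,p_a}{(m_a-j+1)\,p_b}
\le\zeta^r\qquad(m\in H').
\end{equation}
Also, because $m_a\ge cN$,
\begin{equation}\label{eq:remove}
Q(m)\le C_r\,P\{S^r(0)=m-re_a\}.
\end{equation}

\medskip\noindent\textbf{Step (1).} \emph{Moving $r$ particles from $a$
to $b$.}
Fix a small $\eta>0$. Let $B\subset A_a$ be the set of paths that have
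exactly one jump in $(0,\eta]$, this jump going from $a$ to $b$. Let $w$
be the density of $\mu(\cdot\mid\varphi_\eta B)$ with respect to $\mu$.
It is bounded, supported in $A_b$ and independent of $N$. Let
$\Gamma(m)$ be the expectation of $\bar G$ when $y_1,\dots,y_r$ are
independent with density $w$, and the other particles are conditioned on
$S^r(0)=m-re_a$.

By Lemma~\ref{lem:exchange}, $E_m[\bar G]$ differs by $o(1)$, uniformly
in $m\in H'$, from the same expectation with the $y_i$ distributed
according to $\mu(\cdot\mid B)$. Now apply $\varphi_\eta$ to each $y_i$.
By \eqref{eq:small} and \eqref{eq:tight},
$\mu(R>\rho\mid B)\le C\mu^0\{R>\rho/2\}$. Take $\rho=\eta^{-1/2}$.
Lemma~\ref{lem:shift}, together with \eqref{eq:Hk} and
\eqref{eq:remove}, gives
\begin{equation}\label{eq:step1}
\Big|\Sigma-\sum_{m\in H'}Q(m)\Gamma(m)\Big|
\le\big(\alpha_r(\eta)+o(1)\big)Q_N,
\end{equation}
where $\alpha_r(\eta)\to0$ as $\eta\to0$, for each fixed $r$.

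\medskip\noindent\textbf{Step (2).} \emph{The density of the displaced
configurations.}
We construct a function $V\ge0$ on $X^N$ such that, with
$V_t=V\circ\varphi_t$,
\begin{gather}
E[V]=Q',\qquad
E[V\bar G]=\sum_{m\in H'}Q(m)\Gamma(m)+o(Q_N),\label{eq:V1}\\
E[VV_t]\le C\beta\,Q_N\e^{-cN\min(t,1)}\quad(t\ge0),\label{eq:V2}\\
E[VV_t]\le(1+o(1))\,Q'^2\quad\text{uniformly in }t\ge T_0.\label{eq:V3}
\end{gather}
Here $\beta=\zeta^r$ in case (I), $\beta=o(1)$ in case (II), and $c,C$
do not depend on $r$ or $\eta$.

In case (I), put $V=g(S(0))$, where $g(m^*)=Q(m)/Q(m^*)$ for $m\in H'$
and $g=0$ elsewhere. Lemma~\ref{lem:exchange} gives
$\Gamma(m)=E_{m^*}[\bar G]+o(1)$, which is \eqref{eq:V1}. Estimate
\eqref{eq:V2} follows from Lemma~\ref{lem:Hcurve} and \eqref{eq:ratio},
and \eqref{eq:V3} follows from \eqref{eq:far}.

In case (II), the cell $b$ is too sparsely populated to hide the
displaced particle, so we keep track of it. Put
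$u(m-e_a)=Q(m)/P\{S^1(0)=m-e_a\}$ for $m\in H'$ and $u=0$ elsewhere.
Then $u\le C$ and $E[u(S^1(0))]=Q'$. Let $S^{(i)}$ be the macrostate
without particle $i$, and define
\[
V^{(i)}=w(x_i)\,u(S^{(i)}(0)),\qquad V=\frac1N\sum_{i=1}^NV^{(i)} .
\]
By symmetry, \eqref{eq:V1} holds with no error term. We have
$V\le g(S(0))$, where $g(n)=\|w\|_\infty(n_b/N)\,u(n-e_b)$. Here
$\|g\|_\infty=O(N^{-1/2})$ and $E[g(S(0))]=\|w\|_\infty p_bQ'$, so
Lemma~\ref{lem:Hcurve} gives \eqref{eq:V2}. For $i\ne j$, the
expectation $E[V^{(i)}\cdot V^{(j)}\circ\varphi_t]$ equals
\[
\sum_{a',b'}\Big(\int_{\{\chi(t)=b'\}}w\,d\mu\Big)
\Big(\int_{\{\chi(-t)=a'\}}w\,d\mu\Big)
E\big[u(S^2(0)+e_{a'})\,u(S^2(t)+e_{b'})\big].
\]
For $t\ge T_0$ this is at most $(1+o(1))Q'^2$, by \eqref{eq:weak} and
\eqref{eq:far}. The terms with $i=j$ are at most $2\|w\|_\infty^2Q'^2$
and have total weight $1/N$. This proves \eqref{eq:V3}.

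\medskip\noindent\textbf{Step (3).} \emph{Averaging in time.}
Fix $\delta>0$ and let $Y=(\delta T)^{-1}\int_0^{\delta T}V_t\,dt$. Its
mean is $Q'$. By \eqref{eq:V2}, \eqref{eq:V3} and the choice of $T_0$,
\[
\Var Y\le\frac2{\delta T}\int_0^{T_0}E[VV_t]\,dt+o(Q_N^2)
\le\frac{C\beta Q_N}{\delta TN}+o(Q_N^2)
\le\Big(\frac{C\beta}\delta+o(1)\Big)Q_N^2 .
\]
Let $Z$ be the event that there is an end within $\delta T$ of the
boundary of $TJ$. Then $P(Z)\le C\delta$, and outside $Z$ we have
$\bar G\circ\varphi_t=\bar G$ for all $t\in[0,\delta T]$. By invariance
of $P$, $E[V\bar G]=E[V_t\cdot\bar G\circ\varphi_t]$ for every $t$.
Averaging over $t$ and using $E[\bar G]=0$, we get
\[
|E[V\bar G]|\le|E[Y\bar G]|+E[Y\I_Z]\le2\sqrt{\Var Y}+C\delta Q_N .
\]
With \eqref{eq:step1} and \eqref{eq:V1}, this yields
\[
|\Sigma|/Q_N\le\alpha_r(\eta)+C\sqrt{\beta/\delta}+C\delta+o(1),
\]
where $C$ is independent of $r,\eta,\delta$. Let $N\to\infty$, then
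$\eta\to0$, then $r\to\infty$ in case (I), and finally $\delta\to0$.
\end{proof}

\begin{proposition}\label{prop:LM}
For every fixed $K$ we have $\Pi^K(\bar G)=o(NQ_N)$. Consequently,
condition \textup{LM} holds.
\end{proposition}

\begin{proof}
The second assertion follows from the first, by \eqref{eq:PiK} and
Proposition~\ref{prop:SR}, on letting $K\to\infty$. In the rest of the
proof, constants may depend on $K$.

Let $D$ be the set of paths that jump in $(0,K/N]$, so that
$\mu(D)\le\kappa K/N$. For $I\subset\{2,\dots,N\}$, let $L(I)$ be the
indicator that the gas avoids $H$ on $[0,K/N]$ when the particles
outside $\{1\}\cup I$ are frozen in their cells at time $0$. Put
$\Delta(I)=\sum_{I'\subset I}(-1)^{|I\setminus I'|}L(I')$. By
inclusion--exclusion,
\[
\I_{\{S\notin H\text{ on }[0,K/N]\}}
=\sum_{I\subset\{i\ge2:\ x_i\in D\}}\Delta(I).
\]
Here $|\Delta(I)|\le2^{|I|}$, and $\Delta(I)$ depends only on $S(0)$ and
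on the paths of the particles in $\{1\}\cup I$. Insert this expansion in
\eqref{eq:palm}. Given the cells at time $0$, the particles $i\ge2$ lie
in $D$ independently, each with probability at most $C/N$. So the sets
with $|I|=k-1$ contribute at most $NQ_NC^k/(k-1)!$. This is summable,
and it suffices to treat a fixed $k$.

By symmetry take $I=\{2,\dots,k\}$. For a list of cells $\ba$ define
\[
\Phi_\ba(y)=\sum_{m\in H}\Big|\int_{\{S^k(0)=m-e_\ba\}}
\bar G(y,x')\,d\mu^{N-k}(x')\Big| .
\]
By \eqref{eq:Hk}, $\Phi_\ba\le CQ_N$. Let $\Omega_\ba$ be the product of
the restriction of $\mu^0$ to $\{\chi(0-)=a_1\}$ and of the restrictions
of $N\mu$ to $D\cap A_{a_i}$, for $2\le i\le k$. Its mass is bounded.
The contribution under study is at most
$CN\sum_\ba\int\Phi_\ba\,d\Omega_\ba$, so we must show that
\begin{equation}\label{eq:goal}
\int\Phi_\ba\,d\Omega_\ba=o(Q_N).
\end{equation}

We first claim that
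\begin{equation}\label{eq:ac}
\int_{A_{a_1}\times\dots\times A_{a_k}}\Phi_\ba\,d\mu^k=o(Q_N).
\end{equation}
A macrostate $m$ with $m_{a_i}<\sqrt N$ for some $i$ contributes at most
$Q(m)/\sqrt N$. For any other $m$, apply Lemma~\ref{lem:exchange} with
$w(y)$ equal to the sign of the inner integral. The contribution is at
most $Q(m)(|E_m[\bar G]|+kN^{-1/4})$. So \eqref{eq:ac} follows from
Proposition~\ref{prop:forget}.

Now fix $\rho\ge1$ and $\eta\in(0,1/2)$. Call $y$ \emph{good} if every
$y_i$ satisfies $R(y_i)\le\rho$ and has no jump in $[-\eta,0)$. By
\eqref{eq:campbell} and \eqref{eq:tight}, the remaining $y$ have
$\Omega_\ba$-measure at most $C\alpha$, where
\[
\alpha=\mu^0\{R>\rho/2\}+\mu^0\{\text{there is a jump in }[-2\eta,0)\}.
\]
For good $y$, let $\tilde y_i=\varphi_{-s_i}y_i$, with the $s_i$
independent and uniform on $(0,\eta)$. Then $\tilde y_i\in A_{a_i}$ and
$R(\tilde y_i)\le2\rho$. Lemma~\ref{lem:shift} gives
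\[
\Phi_\ba(y)\le\Phi_\ba(\tilde y)+C\rho(\eta+1/N)Q_N .
\]
The resulting measure on $\tilde y$ has density at most
$(2K\rho/\eta)^k$ with respect to $\mu^k$. Indeed, by
\eqref{eq:campbell}, the density of the first factor is at most
$\eta^{-1}$ times the number of jumps in $(0,1]$. The density of each
other factor is at most $\eta^{-1}\int_0^\eta N\I_D\circ\varphi_s\,ds$,
which is at most $K/\eta$ times that number. Hence \eqref{eq:ac} gives
\[
\limsup_{N\to\infty}Q_N^{-1}\int\Phi_\ba\,d\Omega_\ba
\le C(\alpha+\rho\eta).
\]
Let $\eta\to0$ and then $\rho\to\infty$ to obtain \eqref{eq:goal}.
\end{proof}

\section{Waiting times and their rate}\label{sec:rate}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The order of $\nu_N$ is given by Proposition~\ref{prop:SR}.

(a) The Poisson limit follows from Lemma~\ref{lem:criterion} and
Propositions~\ref{prop:SR} and~\ref{prop:LM}. The events
$\{\tau_N>tT\}$ and $\{\xi((0,tT])=0\}$ can differ only if $H$ is
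visited during $[tT,tT+1]$. This has probability at most
$Q_N+\kappa NP(\mathcal E^1(0))\to0$.

(b) Condition on $S(0)\in H$. By \eqref{eq:short}, a visit during
$[1,\delta T]$ has probability at most $C\delta+o(1)$. By
\eqref{eq:long}, a visit during $[tT,tT+1]$ has probability $o(1)$.
Outside these two events, $\tau_N^+>tT$ if and only if $G=1$, for the
window $J=[\delta,t]$. By Proposition~\ref{prop:forget} and (a), the
conditional expectation of $G$ tends to $\e^{-(t-\delta)}$. Let
$\delta\to0$.

(c) For $s\ge0$, let $f_s$ count the ends in $[0,T)$ that are followed
by a gap longer than $sT$, and let $\mathcal I$ be the invariant
$\sigma$-algebra of the gas. By the ergodic theorem, the proportion in
question is $E[f_t\mid\mathcal I]/E[f_0\mid\mathcal I]$ wherever the
denominator is positive. For each $n$,
\[
E\big|E[f_s\mid\mathcal I]-\e^{-s}\big|
\le E\Big|\frac1n\sum_{j=0}^{n-1}f_s\circ\varphi_{jT}-\e^{-s}\Big| .
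\]
The sum is at most $\xi([0,nT))$. This variable is uniformly integrable
in $N$, because it has mean $n$ and converges in law to a variable of
mean $n$. So the right-hand side converges to its value for the Poisson
process, which tends to $0$ as $n\to\infty$. Take $s=0$ and $s=t$.

(d) Consider the measure $N\mu^0\times\mu^{N-1}$ in \eqref{eq:palm}. The
event that $S(0-)=m$ and the first particle jumps from $a$ to $b$ has
mass $Q(m)m_a\kappa_{ab}/p_a$. On this event, the first particle jumps
again by time $K/N$ with conditional probability $o(1)$. Given their
cells, the others are independent. By \eqref{eq:campbell} and
\eqref{eq:small}, up to an error $o(1/N)$ in total variation, a particle
in the cell $a'$ makes at most one jump in $(0,K/N]$, and jumps to $b'$
with density $\kappa_{a'b'}/p_{a'}$ in time. We apply Poisson
approximation to these independent rare events. It shows that
$(S(s/N))_{0\le s\le K}$ is within $o(1)$ in total variation, uniformly
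in $m$, of the random walk that starts at $m-e_a+e_b$ and takes steps
$e_{b'}-e_{a'}$ at rates $m_{a'}\kappa_{a'b'}/(Np_{a'})$.

Let $\vartheta_K(m,a,b)$ be the probability that this walk avoids $H$
during $[0,K]$. By \eqref{eq:PiK},
\begin{equation}\label{eq:formula}
\Big|\nu_N-\sum_{m\in H}\sum_{a\ne b}
Q(m)\frac{m_a\kappa_{ab}}{p_a}\,\vartheta_K(m,a,b)\Big|
\le CNQ_N\big(\e^{-cK}+o(1)\big).
\end{equation}
The sum depends on the dynamics only through $p$ and the $\kappa_{ab}$.
Entries into a cell and exits from it alternate, so
$\sum_b\kappa_{ab}=\sum_b\kappa_{ba}$. The Markov chain with rates
$\kappa_{ab}/p_a$ therefore has stationary law $p$ and the same
constants $\kappa_{ab}$. It is irreducible, so it satisfies (F), (ND)
and (B). Hence \eqref{eq:formula} also holds for $\hat\nu_N$. Letting
$K\to\infty$ gives $\nu_N/\hat\nu_N\to1$.

In the situation of \eqref{eq:rate}, only the jump from $S_1=n$ to
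$S_1=n-1$ contributes. In the limit, the first coordinate of the walk
steps down at rate $\theta\kappa_{12}/p_1$ and up at rate
$(1-\theta)\kappa_{12}/p_2$. It never returns to $n$ with probability
\[
1-\frac{(1-\theta)p_1}{\theta p_2}=\frac{\theta-p_1}{\theta p_2}.
\]
Substituting in \eqref{eq:formula} and letting $K\to\infty$ gives
\eqref{eq:rate}.
\end{proof}

\section{The ideal gas}\label{sec:gas}

For the Maxwellian gas, $\chi(t)=\chi^1(|v|t)$, where $\chi^1$ is the
process of the unit speed billiard and the speed $|v|$ is independent of
it. Hypothesis (F) holds by the classical flux formula: $\kappa_{ab}$ is
the area of the common boundary of the two cells, divided by
$\sqrt{2\pi}$ times the volume of the container. In particular, the
graph $\{\kappa_{ab}>0\}$ is connected. The speed can be arbitrarily
small, so \eqref{eq:small}, applied to $\chi^1$, gives
$\mu\{\chi(0)=a,\chi(t)=b\}>0$ for all $t>0$ whenever $a=b$ or
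$\kappa_{ab}>0$. This implies (ND).

Let $\sigma_a$ and $\sigma_a^1$ be the spectral measures of
$\I_{A_a}-p_a$ for $\chi$ and $\chi^1$, respectively. Call a finite
measure $\sigma$ on $\R$ \emph{thin} if
$\sigma([-1/t,1/t])=o(1/\log t)$. We have
\[
\mathcal V_a(t)=\int\Big(\frac{\sin(t\omega/2)}{t\omega/2}\Big)^2
d\sigma_a^1(\omega),
\]
and therefore
\[
c\,\sigma_a^1([-1/t,1/t])\le\mathcal V_a(t)
\le\sigma_a^1([-t^{-1/2},t^{-1/2}])+4/t .
\]
So (i) says that every $\sigma_a^1$ is thin. Moreover
$\sigma_a([-s,s])\ge\mu\{|v|\le1\}\,\sigma_a^1([-s,s])$, so $\sigma_a^1$
is thin if $\sigma_a$ is.

\begin{proof}[Proof of Theorem~\ref{th:gas}]
Assume (i). The density of $|v|$ has bounded variation, so
$|E[\e^{is|v|}]|\le C/|s|$. The correlation in (B) is the integral of
$E[\e^{it\omega|v|}]$ against the cross spectral measure for $\chi^1$,
whose variation is at most $\sigma_a^1+\sigma_b^1$. Its absolute value
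is thus at most
\[
(\sigma_a^1+\sigma_b^1)([-t^{-1/2},t^{-1/2}])+Ct^{-1/2}=o(1/\log t).
\]
Theorem~\ref{th:main} now gives (ii), and (ii) contains (iii).

Assume (iii) and fix $a$. We show that $\sigma=\sigma_a$ is thin. The
exits from $H=\{m:m_a=N\}$ have intensity
$\lambda_N=Np_a^{N-1}\sum_b\kappa_{ab}$. Under their Palm probability
$P'$, one particle $y$ is leaving $A_a$, and the others are independent
with law $\mu(\cdot\mid A_a)$. A return to $H$ by time $K/N$ requires
another jump of $y$, which has probability $o(1)$. A return during
$[K/N,1]$ has probability at most $C\e^{-cK}+o(1)$, by the case $u=1$ of
\eqref{eq:short}. Hence $\nu_N\sim\lambda_N$, and the exits also
converge to a Poisson process.

Fix a large $L$, put $T_N=L/\lambda_N$, and let $Y$ be the number of
exits in $[0,T_N]$ divided by $L$. Then $E[Y]=1$ and, by uniform
integrability as in the proof of (c), $E|Y-1|\le2L^{-1/2}$ for large
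$N$.

Let $\mathcal K\ge0$ be the Fej\'er kernel, whose Fourier transform is
$(1-|\omega|)_+$. Define
\begin{gather*}
f_N=\int\mathcal K(t)\,(\I_{A_a}-p_a)\circ\varphi_{tT_N}\,dt,\qquad
Z=\sum_{i=1}^Nf_N(x_i),\\
s_N=\int(1-T_N|\omega|)_+\,d\sigma(\omega),\qquad z=Ns_N .
\end{gather*}
Then $|f_N|\le1$, $E[Z]=0$ and $E[Z^2]\le z$. For $u\in[0,T_N]$, under
$\mu(\cdot\mid A_a)$ the function $f_N\circ\varphi_{-u}$ has second
moment at most $s_N/p_a$ and mean
\[
\frac1{p_a}\int(1-T_N|\omega|)_+\cos(u\omega)\,d\sigma(\omega)
\in\Big[\frac{s_N}{2p_a},\frac{s_N}{p_a}\Big].
\]
Let $\epsilon_N^2\le1$ be the supremum, over these $u$, of the second
moment of $f_N(\varphi_{-u}y)$ under $P'$. By Campbell's formula, the
law of $Z$ under $Y\,dP$ is the average over $u\in[0,T_N]$ of the laws
of $Z\circ\varphi_{-u}$ under $P'$. Therefore
\[
E[YZ]\ge z/4-\epsilon_N,\qquad E[YZ^2]\le C(z+z^2+\epsilon_N^2),
\]
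with $C$ independent of $L$. On the other hand,
\[
E[YZ]=E[(Y-1)Z]\le\big(E|Y-1|\big)^{1/2}\big(E[(Y+1)Z^2]\big)^{1/2}
\le CL^{-1/4}\big(\sqrt z+z+\epsilon_N\big).
\]
For $L$ large enough, these inequalities give
\begin{equation}\label{eq:z}
Ns_N\le C\big(\epsilon_N+L^{-1/2}\big).
\end{equation}

In particular $\sigma(\{0\})\le s_N\to0$. So the ergodic averages of
$\I_{A_a}-p_a$ tend to $0$ in both directions of time, $\mu$-a.e.\ and
hence $\mu^0$-a.e. Approximating $\mathcal K$ in $L^1$ by step
functions, we see that $f_N(\varphi_{-u}y)\to0$ uniformly in
$u\in[0,T_N]$, for $\mu^0$-a.e.\ $y$. Thus $\epsilon_N\to0$. For
$2T_N\le t\le2T_{N+1}$ we have $\sigma([-1/t,1/t])\le2s_N$ and
$\log t\le CN$ once $N$ is large. By \eqref{eq:z},
\[
\limsup_{t\to\infty}\sigma([-1/t,1/t])\log t\le CL^{-1/2}.
\]
Since $L$ is arbitrary, $\sigma$ is thin and (i) holds.

It remains to check the two examples. A rectangular box unfolds to a
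flat torus, on which the position at time $t$ is $x+tv$ with $v$
Gaussian. Expanding the indicators of the unfolded cells in Fourier
series shows that the correlations in (B) are $O(\e^{-ct^2})$, which
gives (ii). A dispersing billiard flow on the two-torus with finite
horizon has exponential decay of correlations for H\"older observables
\cite{BDL18}. Smoothing the indicator of a cell at scale $t^{-1}$ shows
that its correlations decay at least polynomially, which gives (i).
\end{proof}

\begin{remark}
Condition (i) can fail. In a disc divided by a concentric circle, the
time that an orbit spends in the inner cell depends on its angular
momentum, so $\mathcal V_a(t)$ does not tend to $0$. There the Poisson
law fails.
\end{remark}

\begin{remark}\label{rem:rods}
Consider $N$ hard rods of equal mass and length $\ell/N$ in
$[0,1+\ell]$, in thermal equilibrium. Deleting the space occupied by the
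rods turns their motion, up to relabelling, into that of the ideal gas
in $[0,1]$. At least $n$ rods lie inside $[0,p_1+n\ell/N]$ exactly when
at least $n$ ideal particles lie in $[0,p_1]$. So the exponential law,
with the rate \eqref{eq:rate}, holds for these compressions of the hard
rod gas, at every density.
\end{remark}

\end{document}
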